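\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fix}{\mathrm{Fix}\,}
\newcommand{\sgn}{\mathrm{sgn}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\Fh}{{\mathcal F}}
\newcommand{\eg}{{\mathfrak{g}}}
\newcommand{\ep}{{\mathfrak{p}}}
\newcommand{\ec}{{\mathfrak{c}}}
\newcommand{\oH}{\bar{H}}
\newcommand{\tei}{\, | \,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{punkt}[theorem]{$\!\!$}
\newenvironment{proof}{\noindent {\bf Proof}\ }{\mbox{}\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent {\bf Proof of #1}\ }{\mbox{}\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf An averaging proof of the dynamical Lefschetz trace formula for algebraic Anosov diffeomorphisms}
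\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Guillemin \cite{G} and Patterson \cite{P} proposed formulas which relate the closed orbits of a flow to its action on the cohomology along an invariant foliation. Deitmar and Deninger \cite{DD} proved an analogue in discrete time for the following class of maps.

Let $G$ be a simply connected nilpotent real Lie group with Lie algebra $\eg$, let $\Gamma$ be a cocompact lattice in $G$, and put $X = \Gamma \backslash G$. Suppose that $f$ is an automorphism of $G$ such that $f(\Gamma) = \Gamma$ and such that the differential $f_*$ has no eigenvalue on the unit circle. The resulting map $f$ of $X$ is an {\it algebraic Anosov diffeomorphism}. Write $\Fh^u$ for its unstable foliation and $T^s_x$, $T^u_x$ for the stable and unstable subspaces of $T_xX$. The main theorem of \cite{DD} says that the reduced leafwise cohomology $\oH^{\bullet}_{\Fh^u}(X)$ has finite dimension and that
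\begin{equation} \label{eq:main}
\sum_p (-1)^p \, \Tr (f^* \tei \oH^p_{\Fh^u}(X)) = \sum_{f(x) = x} \frac{\sgn \det (1 - T_x f \tei T^u_x)}{|\det (1 - T_x f \tei T^s_x)|} \; .
\end{equation}

The difficulty lies in identifying $\oH^{\bullet}_{\Fh^u}(X)$ with the cohomology of the unstable Lie algebra. In \cite{DD} the leafwise complex is decomposed under the tori which come from the descending central series. The decomposition is carried over to reduced cohomology by means of Schauder bases of subspaces, and the non-trivial components are shown to be acyclic by an induction with Hochschild--Serre spectral sequences. Formula (\ref{eq:main}) is then deduced from Nomizu's theorem \cite{N} and the classical Lefschetz formula. We are aware of no other proof. For foliations with dense leaves defined by a {\it normal} subgroup, the cohomology had been found earlier by \'Alvarez L\'opez and Hector \cite{AH}, through an induction with twisted coefficients.

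In this note we keep the tori of \cite{DD}, but we average over them instead of decomposing. By Cartan's homotopy formula, a cohomology class moves polynomially along each unstable one-parameter subgroup of such a torus. It also stays bounded, because the torus is compact. So it does not move at all, and it equals its own average. This takes the place of the Fourier decomposition, the Schauder bases and the spectral sequences, and it applies to all the foliations treated in \cite{DD} Theorem 3.5. The fixed points can be counted on the same tori, so that the theorems of Nomizu and Lefschetz are not needed either.

Averaging over a compact group goes back to \'E.~Cartan, see \cite{CE}. The nilpotence behind lemma \ref{nil} is familiar from vanishing theorems for nilpotent Lie algebras such as Dixmier's \cite{Di}. The fixed point count in lemma \ref{count} is well known, cf.\ \cite{A}, \cite{FH}, and we include its short proof.

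The proof of (\ref{eq:main}) is complete at the end of \S\,4. Beyond calculus it uses the Hahn--Banach theorem and the facts on lattices stated in \ref{tower}. Two supplements follow. In \S\,5 we recover the extension to generalized algebraic Anosov maps. In \S\,6 we show that (\ref{eq:main}) also holds for unreduced cohomology, which is how the problem is posed in the introduction of \cite{DD}.

\section{Background on leafwise forms and nilmanifolds}

\begin{punkt} \label{forms} \rm
Let $\ep \subset \eg$ be a subalgebra and let $\Fh$ be the foliation of $X$ by the orbits of $P = \exp \ep$ under right translation. We regard $Y \in \eg$ as the vector field on $X$ with flow $x \mapsto x \exp sY$. This identifies $TX$ with $X \times \eg$ and $T\Fh$ with $X \times \ep$. The smooth forms along the leaves therefore make up the Fr\'echet space
\[
\Omega^{\bullet} = \Lambda^{\bullet} \ep^* \otimes C^{\infty}(X) \; .
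\]
If $(Y_{\nu})$ is a basis of $\ep$ with dual basis $(\xi_{\nu})$, the leafwise differential is
\begin{equation} \label{eq:d}
d (\alpha \otimes \varphi) = d_{\ep} \alpha \otimes \varphi + \sum_{\nu} (\xi_{\nu} \wedge \alpha) \otimes Y_{\nu} \varphi \; ,
\end{equation}
where $(\Lambda^{\bullet} \ep^* , d_{\ep})$ is the standard complex for $H^{\bullet}(\ep , \R)$. The cohomology of $\Omega^{\bullet}$ is denoted by $H^{\bullet}_{\Fh}(X)$. The {\it reduced} cohomology $\oH^{\bullet}_{\Fh}(X)$ is the space of closed forms modulo the closure of the exact ones.

Operators on functions, such as translations and vector fields, will act on forms through the factor $C^{\infty}(X)$ alone. With this convention, Cartan's formula for the Lie derivative along $Y \in \ep$ reads
\begin{equation} \label{eq:cartan}
L_Y = d \, \iota_Y + \iota_Y d = Y + A_Y \; .
\end{equation}
Here $\iota_Y$ is contraction and $A_Y$ is the coadjoint action of $Y$ on the factor $\Lambda^{\bullet} \ep^*$. Since $\ad Y$ is nilpotent, so is $A_Y$. Thus $A^N_Y = 0$ for $N = \dim \Lambda^{\bullet} \ep^*$.
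\end{punkt}

\begin{punkt} \label{tower} \rm
Put $C_0 = G$ and $C_{j+1} = [G , C_j]$, let $\ec_j$ be the Lie algebra of $C_j$, and choose $k$ with $C_{k+1} = 1$. By Malcev \cite{Ma}, the group $\Gamma \cap C_j$ is a cocompact lattice in $C_j$, and the image of $\Gamma$ is a cocompact lattice in $G / C_j$. So we have a tower of compact manifolds $X_j = \Gamma C_j \backslash G$,
\[
X = X_{k+1} \longrightarrow X_k \longrightarrow \ldots \longrightarrow X_0 = \mbox{point} \; ,
\]
and tori $\Delta_j = C_j / (\Gamma \cap C_j) C_{j+1}$ with Lie algebras $\ec_j / \ec_{j+1}$. As $C_j$ is central modulo $C_{j+1}$, right translation gives a free action of $\Delta_j$ on $X_{j+1}$ which commutes with $G$. Its quotient is $X_j$.

The spaces $\Omega_j = \Lambda^{\bullet} \ep^* \otimes C^{\infty}(X_j)$ are closed subcomplexes
\[
\Lambda^{\bullet} \ep^* = \Omega_0 \subset \Omega_1 \subset \ldots \subset \Omega_{k+1} = \Omega \; .
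\]
The torus $\Delta_j$ acts smoothly on $\Omega_{j+1}$, with space of invariants $\Omega_j$. By (\ref{eq:d}) this action commutes with $d$. Hence if $\omega \in \Omega_{j+1}$ is closed, its average
\[
\omega^{\natural} = \int_{\Delta_j} t \omega \, dt
\]
with respect to normalized Haar measure is a closed form in $\Omega_j$.
\end{punkt}

\section{Averaging and leafwise cohomology}

We first treat the class of subgroups singled out in \cite{DD} Definition 3.4. Afterwards we check that it contains the stable and unstable groups.

\begin{defn}
The group $P$ is $\Gamma$-acceptable if for each $j$ the subgroup $P \cap C_j = \exp (\ep \cap \ec_j)$ has dense image in $\Delta_j$.
\end{defn}

\begin{theorem} \label{coh}
For $\Gamma$-acceptable $P$, the inclusion $\Omega_0 \subset \Omega$ induces an isomorphism $H^{\bullet}(\ep , \R) \cong \oH^{\bullet}_{\Fh}(X)$.
\end{theorem}

The proof rests on one observation, which is valid for any $P$.

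\begin{lemma} \label{nil}
If $Y \in \ep \cap \ec_j$ and if $\omega \in \Omega_{j+1}$ is closed, then $Y^N \omega$ is exact.
\end{lemma}

\begin{proof}
On $\Omega_{j+1}$ the operator $Y$ generates a one-parameter subgroup of $\Delta_j$, so it commutes with $d$ and acts on the cohomology of $\Omega_{j+1}$. By (\ref{eq:cartan}) the Lie derivative $L_Y$ acts as zero on this cohomology. Hence $Y$ acts there in the same way as $Y - L_Y = - A_Y$, whose $N$-th power vanishes.
\end{proof}

\begin{proofof}{\ref{coh}}
Let $\omega \in \Omega^p_{j+1}$ be closed. We claim that $\omega$ and $\omega^{\natural}$ have the same class in $\oH^p_{\Fh}(X)$. By the Hahn--Banach theorem it suffices to show that $\ell (\omega^{\natural}) = \ell (\omega)$ for every continuous linear form $\ell$ on $\Omega^p$ which vanishes on exact forms. Consider the smooth function
\[
h : \Delta_j \longrightarrow \R \; , \quad h(t) = \ell (t \omega) \; .
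\]
Take $Y \in \ep \cap \ec_j$ and let $t_s$ be the image of $\exp sY$ in $\Delta_j$. Since $t_s \omega$ is closed, the lemma gives
\[
\frac{d^N}{ds^N} \, h (t_s) = \ell (Y^N t_s \omega) = 0 \; .
\]
So $h(t_s)$ is a polynomial in $s$. It is bounded, because $\Delta_j$ is compact, and therefore constant. Thus $h$ takes the value $\ell (\omega)$ on the image of $\exp (\ep \cap \ec_j)$. This image is dense, so $h$ is constant and $\ell (\omega^{\natural}) = \int h(t) \, dt = \ell (\omega)$, as claimed.

Applying the claim for $j = k , \ldots , 0$ in turn, we see that each reduced class contains a closed form in $\Omega_0$. This proves surjectivity.

For injectivity, integrate the coefficients against the $G$-invariant probability measure on $X$. Since $\int_X Y \varphi = 0$ for $Y \in \eg$, formula (\ref{eq:d}) shows that this is a continuous map of complexes $\Omega \to \Omega_0$. It is the identity on $\Omega_0$, and it sends the closure of $d \Omega$ into the finite dimensional, hence closed, subspace $d \Omega_0$. So an element of $\Omega_0$ with vanishing reduced class lies in $d \Omega_0$.
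\end{proofof}

Now let $f$ be an algebraic Anosov diffeomorphism. We have $\eg = \eg^s \oplus \eg^u$, where the eigenvalues of $f_*$ have modulus $< 1$ on $\eg^s$ and modulus $> 1$ on $\eg^u$. Both summands are subalgebras, and they define the foliations $\Fh^s$ and $\Fh^u$.

\begin{cor} \label{anosov}
The inclusions of the forms with constant coefficients induce isomorphisms $H^{\bullet}(\eg^u , \R) \cong \oH^{\bullet}_{\Fh^u}(X)$ and $H^{\bullet}(\eg^s , \R) \cong \oH^{\bullet}_{\Fh^s}(X)$.
\end{cor}

\begin{proof}
Let $S$ be the closure of the image of $\exp (\eg^u \cap \ec_j)$ in $\Delta_j$. Then $f$ induces an automorphism of the torus $\Delta_j / S$, whose differential must have determinant $\pm 1$. But the Lie algebra of this torus is a quotient of $\ec_j / (\eg^u \cap \ec_j) \subset \eg / \eg^u$, so all eigenvalues of the differential have modulus $< 1$. Hence $S = \Delta_j$, and theorem \ref{coh} applies to $\exp \eg^u$. For $\eg^s$ replace $f$ by $f^{-1}$.
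\end{proof}

\section{The trace formula for algebraic Anosov diffeomorphisms}

\begin{theorem} \label{main}
For every algebraic Anosov diffeomorphism $f$ of $X$, the space $\oH^{\bullet}_{\Fh^u}(X)$ is finite dimensional and formula {\rm (\ref{eq:main})} holds.
\end{theorem}

It remains to evaluate the two sides, and for this hyperbolicity is not needed. In the next lemma $f$ may be any {\it generalized algebraic Anosov map}, that is, any endomorphism of $G$ with $f(\Gamma) \subset \Gamma$ and $\det (1 - f_*) \neq 0$.

\begin{lemma} \label{count}
The map $f$ has exactly $|\det (1 - f_* \tei \eg)|$ fixed points on $X$. If $f_* \ep \subset \ep$, then
\begin{equation} \label{eq:general}
\sum_p (-1)^p \, \Tr (f^* \tei H^p (\ep , \R)) = \sum_{f(x) = x} \frac{\sgn \det (1 - T_x f \tei T_x \Fh)}{|\det (1 - T_x f \tei T_x X / T_x \Fh)|} \; .
\end{equation}
\end{lemma}

\begin{proof}
The map $f$ acts compatibly on all $X_j$ and $\Delta_j$. Let $x \in X_{j+1}$ lie over a fixed point in $X_j$, so that $f(x) = xc$ for some $c \in \Delta_j$. A point $xt$ of the same fibre is fixed if and only if $t f(t)^{-1} = c$. The endomorphism $t \mapsto t f(t)^{-1}$ of the torus $\Delta_j$ has the invertible differential $1 - f_*$. It therefore takes every value exactly $|\det (1 - f_* \tei \ec_j / \ec_{j+1})|$ times. Multiplying over $j$ we get the first assertion.

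Since $f(x \exp sY) = f(x) \exp (s f_* Y)$, the trivialization in \ref{forms} turns every $T_x f$ into $f_*$. So the right hand side of (\ref{eq:general}) equals
\[
|\det (1 - f_* \tei \eg)| \; \frac{\sgn \det (1 - f_* \tei \ep)}{|\det (1 - f_* \tei \eg / \ep)|} = \det (1 - f_* \tei \ep) \; .
\]
The left hand side may be computed on the finite dimensional complex $\Lambda^{\bullet} \ep^*$. There it is $\sum_p (-1)^p \, \Tr (\Lambda^p f_* \tei \Lambda^p \ep) = \det (1 - f_* \tei \ep)$ as well.
\end{proof}

\begin{proofof}{\ref{main}}
Take $\ep = \eg^u$. Pullback by $f$ acts on $\Omega$ by the transpose of $\Lambda^{\bullet} f_*$ on the first factor and by $\varphi \mapsto \varphi \circ f$ on the second. So the isomorphism in corollary \ref{anosov} commutes with $f^*$. At a fixed point we have $T_x \Fh^u = T^u_x$ and $T_x X / T_x \Fh^u \cong T^s_x$. Thus (\ref{eq:general}) becomes (\ref{eq:main}).
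\end{proofof}

\section{The trace formula for generalized algebraic Anosov maps}

Let $f$ be a generalized algebraic Anosov map and let $\ep$ be any subalgebra with $f_* \ep \subset \ep$. Now $\oH^p_{\Fh}(X)$ may have infinite dimension, and in \cite{DD} 5.2 the trace of $f^*$ is defined to be its trace on $H^p(\ep , \R)$. With that definition, formula (\ref{eq:general}) is already the trace formula of \cite{DD} Theorem 5.3. For completeness we also prove the facts which justify the definition. The argument with central characters is that of \cite{DD} Lemma 5.1.

Since $X$ is compact, $L^2(X)$ is the Hilbert sum of its isotypic components $H(\pi)$, where $\pi$ runs through the unitary dual of $G$. The orthogonal projectors $e_{\pi}$ onto these components commute with $G$. By Sobolev's lemma, the seminorms $\| D \varphi \|_{L^2}$ with $D \in U(\eg)$ define the topology of $C^{\infty}(X , \C)$. Hence the $e_{\pi}$ act continuously on this space, and $\varphi = \sum_{\pi} e_{\pi} \varphi$ converges in it. By (\ref{eq:d}) they induce mutually orthogonal idempotents on $\oH^p_{\Fh}(X) \otimes \C$, whose sum converges pointwise to the identity. The idempotent of the trivial representation has image $H^p(\ep , \C)$.

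\begin{theorem}
The diagonal block $e_{\pi} f^* e_{\pi}$ vanishes for every non-trivial $\pi$. Consequently
\[
\Tr (f^* \tei \oH^p_{\Fh}(X)) := \sum_{\pi} \Tr (e_{\pi} f^* e_{\pi}) = \Tr (f^* \tei H^p (\ep , \R)) \; ,
\]
and this is the ordinary trace whenever $\oH^p_{\Fh}(X)$ has finite dimension. The alternating sum of these traces equals the right hand side of {\rm (\ref{eq:general})}.
\end{theorem}

\begin{proof}
Let $j$ be maximal such that $\pi$ is non-trivial on $C_j$. By Schur's lemma $C_j$ acts on $H(\pi)$ through a unitary character $\chi \neq 1$. If $\varphi \in H(\pi)$ is smooth, then $\varphi \circ f$ transforms under $C_j$ by $\chi \circ f$. We have $\chi \circ f \neq \chi$, because $1 - f_*$ maps $\ec_j$ onto itself. So $\varphi \circ f$ is orthogonal to $H(\pi)$. Thus $e_{\pi} f^* e_{\pi}$ is zero on functions, hence on forms and on reduced cohomology.

If $\oH^p_{\Fh}(X)$ has finite dimension, only finitely many $e_{\pi}$ are non-zero on it, and the ordinary trace is the sum of the traces of the diagonal blocks. The last assertion is lemma \ref{count}.
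\end{proof}

\section{Unreduced cohomology}

For an algebraic Anosov diffeomorphism, lemma \ref{nil} yields more than we have used. The extra ingredient is a small divisor estimate of Katznelson's type \cite{K}. For the use of Diophantine conditions in the case of linear foliations of tori see \cite{AS}, and for more general abelian actions see \cite{S}.

\begin{theorem}
For every algebraic Anosov diffeomorphism we have $H^{\bullet}_{\Fh^u}(X) = \oH^{\bullet}_{\Fh^u}(X)$. In particular {\rm (\ref{eq:main})} holds with $H$ in place of $\oH$.
\end{theorem}

\begin{proof}
Take $\ep = \eg^u$. It is enough to show that $\omega - \omega^{\natural}$ is exact for every closed $\omega \in \Omega_{j+1}$. Indeed, $H^{\bullet}(\ep , \R)$ then maps onto $H^{\bullet}_{\Fh^u}(X)$, and we can apply corollary \ref{anosov}.

The characters of $\Delta_j$ are the functions $\exp v \mapsto e^{2 \pi i m(v)}$, where $m$ runs through a lattice in $(\ec_j / \ec_{j+1})^*$ which is preserved by $m \mapsto m \circ f_*$. Fix a norm $|\cdot|$ on this space and a basis $Y_1 , \ldots , Y_r$ of $\eg^u \cap \ec_j$, and put $|m|_u = \max_{\nu} |m (Y_{\nu})|$. Splitting $\ec_j / \ec_{j+1}$ into its unstable and stable parts, we find constants $c , C > 0$ and $0 < a < 1 < b$ such that
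\[
c \le |m \circ f^n_*| \le C \, (b^n |m|_u + a^n |m|)
\]
for all lattice points $m \neq 0$ and all $n \ge 0$. Choosing the least $n$ with $C a^n |m| \le c/2$, we obtain $|m|_u \ge c' |m|^{-\tau}$, where $c' > 0$ and $\tau = \log b / |\log a|$.

Let $\omega = \sum_m \omega_m$ be the Fourier expansion with respect to $\Delta_j$, so that $\omega_0 = \omega^{\natural}$. The $\omega_m$ are closed. Since $t \mapsto t \omega$ is smooth, they decrease faster than any power of $|m|$ in each continuous seminorm. The operator $\sum_{\nu} Y_{\nu}^{2N}$ multiplies $\omega_m$ by the real number
\[
\sigma (m) = \sum_{\nu} (2 \pi i \, m (Y_{\nu}))^{2N} = \sigma (-m) \; ,
\]
and $|\sigma (m)| \ge |m|_u^{2N}$. Hence $\eta = \sum_{m \neq 0} \sigma (m)^{-1} \omega_m$ converges to a real closed form in $\Omega_{j+1}$. By lemma \ref{nil}, the form $\omega - \omega^{\natural} = \sum_{\nu} Y_{\nu}^N (Y_{\nu}^N \eta)$ is exact.
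\end{proof}

\end{document}
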